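\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bT}{\bm{T}}
\newcommand{\hT}{\hat{\bm{T}}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ri}{\operatorname{ri}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\convp}{\overset{p}{\longrightarrow}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

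\title{Rerooting multi-type branching trees:\\ arbitrary offspring laws and condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the vicinity of a random vertex in multi-type Galton--Watson trees conditioned on linear constraints on their type counts, without assuming criticality, moments or aperiodicity. For irreducible laws there is a dichotomy: either the tree converges to a sin-tree, or the spine meets a vertex of diverging degree after a bounded number of steps. For reducible critical laws we find the optimal tail condition for convergence.
\end{abstract}

\section{Introduction}

For size-conditioned Galton--Watson trees with a single type, the vicinity of a uniform vertex is understood for every offspring law. Aldous~\cite{Al} constructed the limit in the critical case. It is a \emph{sin-tree}, whose marked vertex has an infinite line of ancestors. Janson~\cite{Ja} determined the fringe subtrees in general, and Stufler~\cite{St19} described the non-generic case up to the first ancestor of large degree.

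For several types, Stufler~\cite[Thms.~1--3]{St} proved convergence to a sin-tree under two hypotheses: the branching mechanism is critical, and the conditioning event is not exponentially unlikely. His applications require finite exponential moments when a general linear combination of the type counts is fixed, and a finite covariance matrix for reducible laws. Limits around the root of critical trees were obtained in~\cite{Pe,Ste,ADG,BS}. Other laws, and atypical type proportions, have been treated by tilting to a critical law~\cite{Pe,Th,PT}. Poudevigne and Th\'evenin~\cite{PT} construct such a tilt for general linear constraints when the generating functions are entire and satisfy some non-degeneracy conditions. They also show that it may fail to exist for non-entire laws. Abraham, Delmas and Guo~\cite{ADG} pointed out that nothing was known for atypical proportions without exponential moments, and suggested that condensation occurs.

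Here we remove both hypotheses of~\cite{St}. We take finitely many types and an arbitrary offspring law. We condition the vector of type counts $k(\bT)$ on $\Gamma k(\bT)=g_n$, where $\Gamma$ is any integer matrix and $g_n/n$ converges to a point in the relative interior of the cone of attainable directions. Theorem~\ref{te:main} shows that all local statistics are governed by one tilted law $\pi$, given by a convex optimization problem. In the irreducible case $\pi$ is either critical, and the rerooted tree converges to a sin-tree, or subcritical, and there is condensation. Theorem~\ref{te:cond} describes the second regime up to the first large ancestor and its nearby children. We do not study what lies above that ancestor, nor the vicinity of the root.

We then turn to the settings considered in~\cite{St}.
\begin{enumerate}
\item \emph{A linear combination of the type counts is fixed.} The dichotomy holds for every irreducible non-singular law, and criticality alone gives the sin-tree limit (Theorem~\ref{te:linear}). Unlike in the monotype case, the condensation regime need not have a limit, because the type proportions may oscillate (Example~\ref{ex:osc}).
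\item \emph{All type counts are fixed.} There is a limit in every interior direction, and in every direction at all if the outdegrees are bounded (Theorem~\ref{te:typed}). For unbounded outdegrees this fails on the boundary (Example~\ref{ex:boundary}). The result also corrects \cite[Thm.~7]{St}, see Remark~\ref{re:correct}.
\item \emph{Reducible laws conditioned on their size.} The second moment condition on the number $\zeta$ of vertices of other types attached to a vertex of the root type can be replaced by $\P(\zeta>n)=o(n^{-3/2})$, but not by $\P(\zeta>n)=O(n^{-3/2})$ (Theorem~\ref{te:red}).
\end{enumerate}

Playing an exponential concentration bound against a subexponential conditioning is the strategy of \cite[Lem.~1]{St}. Our main addition is Lemma~\ref{le:tilt}, by which a tilt making the conditioning subexponential exists even when no critical tilt does. Its proof adapts the subadditive approach to Cram\'er's theorem, see~\cite{BZ}. Related variational formulas appear, under additional assumptions, in~\cite{PT,HKV}. The lacunary laws in our counterexamples are in the spirit of \cite[Ex.~19.37]{Ja}.

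\section*{Notation}

We write $\N_0=\{0,1,\ldots\}$, $e_i$ for unit vectors and $\ri$ for the relative interior. Inequalities between vectors are coordinatewise, and $0\cdot\infty=0$. The parameter $n$ tends to infinity through an infinite set of integers for which the conditioning makes sense. The symbol $\fL(X\mid Y)$ denotes a conditional law, $\convp$ denotes convergence in probability, and $o_p(1)$ a term that tends to zero in probability. Positive constants $c,C$ may change from line to line.

\section*{Index of terminology}

\begin{tabular}{p{0.15\linewidth}p{0.77\linewidth}}
$k(T)$, $b(T)$ & Type counts and type proportions of $T$, Section~\ref{sec:trees}.\\
$\bT^p(i)$, $M_p$ & Galton--Watson tree with root type $i$ and its mean matrix, Section~\ref{sec:trees}.\\
$N_t(T)$, $p(t)$ & Number of occurrences and weight of a pattern $t$, Section~\ref{sec:patterns}.\\
$\hT(\pi,b)$, $\rightsquigarrow$ & The limit tree and convergence towards it, Section~\ref{sec:sin}.\\
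$\cK$, $\Theta$, $\pi$ & Attainable directions, tilting parameters and tilted law, Section~\ref{sec:tilt}.\\
$\cB$ & A set containing all limiting type proportions, Section~\ref{sec:main}.
\end{tabular}

\section{Basic definitions}

\subsection{Multi-type trees}\label{sec:trees}

Let $\fG$ be a countable set of types. Trees are locally finite plane trees whose vertices carry types from $\fG$. The types of the children of a vertex, read from left to right, form its \emph{word} $x$. We let $\bar x_j$ count the letters $j$ in $x$, and let $|x|$ be its length. A finite tree $T$ has root type $r(T)$ and $\#T$ vertices, of which $\#_iT$ have type $i$. We set
\[
k(T)=(\#_iT)_{i\in\fG}\qquad\text{and}\qquad b(T)=k(T)/\#T.
\]

An \emph{offspring law} $p=(p_i)_{i\in\fG}$ is a family of probability distributions on words. The associated Galton--Watson tree with root type $i$ is denoted by $\bT^p(i)$. The mean matrix $M_p$ has entries $\sum_xp_i(x)\bar x_j\in[0,\infty]$, and we write $(bM)_j=\sum_ib_iM_{ij}$. For finite $\fG$, we call $p$ \emph{irreducible} if $M_p$ is, \emph{critical} if $M_p$ is finite with spectral radius~$1$, and \emph{non-singular} if some word of length at least two has positive probability.

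\subsection{Patterns}\label{sec:patterns}

The \emph{fringe subtree} $f(T,v)$ consists of $v$ and its descendants. A \emph{pattern} $t$ is a finite tree in which some leaves are declared \emph{open}. All its other vertices are \emph{closed}. It \emph{occurs} at $v$ if $f(T,v)$ arises from $t$ by replacing the open leaves by trees with the same root types. We let $N_t(T)$ be the number of vertices at which $t$ occurs. The \emph{weight} $p(t)$ is the product of $p_i(x)$ over the closed vertices of $t$, where $i$ is the type and $x$ the word of the vertex. The weight of a sequence of patterns is the product of their weights.

Finite trees are viewed as patterns without open leaves, and are called \emph{admissible} if their weight is positive.

\subsection{Marked trees and quenched convergence}

Let $f^{[h]}(T,v)$ be the fringe subtree at the $h$th ancestor of $v$, marked at $v$, or a placeholder if there is no such ancestor. As in~\cite{St}, $\fX$ is the space of marked trees, possibly with an infinite line of ancestors, for which all $f^{[h]}$ are finite. Convergence in $\fX$ means that each $f^{[h]}$ is eventually constant.

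Throughout, $v_n$ is a uniform vertex of a random finite tree $\bT_n$. \emph{Quenched} convergence means that $\fL((\bT_n,v_n)\mid\bT_n)$ converges in probability, as a probability measure on $\fX$. If $u$ is a vertex of height $h$ in a finite tree $t$, then
\begin{equation}\label{eq:count}
\P\big(f^{[h]}(\bT_n,v_n)=(t,u)\mid\bT_n\big)=N_t(\bT_n)/\#\bT_n.
\end{equation}

\section{Rerooted multi-type Galton--Watson trees}

\subsection{Counting patterns}

We explore $\bT=\bT^\pi(\kappa)$ in depth-first order, for some offspring law $\pi$ and type $\kappa$. A set $A$ of vertices is \emph{predictable} if the words of the first $j-1$ vertices determine whether the $j$th vertex belongs to $A$. The following is a martingale variant of \cite[Lem.~1]{St}. Allowing general predictable sets will give us access to the children of large vertices.

\begin{lemma}\label{le:conc}
Let $F=(t_1,\ldots,t_R)$ be a sequence of patterns with $s$ closed vertices in total. Let $A$ be a predictable set such that each $v\in A$ is the first of $R$ consecutive siblings of types $r(t_1),\ldots,r(t_R)$. (For $R=1$, $v$ may be the root.) Let $A_F$ be the set of $v\in A$ for which $t_1,\ldots,t_R$ occur at these siblings. Then for all $\epsilon>0$ and $n\ge1$
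\[
\P\Big(\#\bT<\infty,\ \big||A_F|-\pi(F)|A|\big|>s\epsilon\max(n,|A|)\Big)\le2s\sum_{\ell\ge n}e^{-\epsilon^2\ell/2}.
\]
\end{lemma}

\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. Let $w$ be the last closed vertex of $F$ in depth-first order, and let $i$ be its type and $x$ its word. All children of $w$ are open leaves. Delete them and declare $w$ open to obtain $F'$, so that $\pi(F)=\pi(F')\pi_i(x)$.

Let $A'$ consist of the vertices that play the role of $w$ in the occurrences counted by $A_{F'}$. Then $|A'|=|A_{F'}|\le|A|$, and $|A_F|$ is the number of vertices in $A'$ with word $x$. The set $A'$ is predictable, since all closed vertices of $F'$ precede $w$. Hence the variables $\mathbf 1\{\text{the word is }x\}-\pi_i(x)$ at the successive vertices of $A'$, continued by zeros, are martingale differences bounded by $1$. By the Azuma--Hoeffding inequality, the sum of the first $\ell$ of them exceeds $\epsilon\ell$ in absolute value with probability at most $2e^{-\epsilon^2\ell/2}$.

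If $\bT$ is finite and $\ell=\max(n,|A|)$, this sum equals $|A_F|-\pi_i(x)|A_{F'}|$. A union bound over $\ell\ge n$ and the induction hypothesis for $F'$ complete the proof.
\end{proof}

Suppose that $\bT_n$ is $\bT$ conditioned on an event of probability $e^{-o(n)}$, on which $\delta n\le\#\bT<\infty$ for a fixed $\delta>0$. Take for $A$ the vertices of type $r(t)$. It follows that for every pattern $t$ and $\epsilon>0$ there is $c>0$ such that, for large $n$,
\begin{equation}\label{eq:transfer}
\P\left(\left|\frac{N_t(\bT_n)}{\#\bT_n}-b_{r(t)}(\bT_n)\,\pi(t)\right|>\epsilon\right)\le e^{-cn}.
\end{equation}
As the bound in the lemma does not involve $\pi$, the law $\pi$ may here depend on $n$.

\subsection{Sin-trees with a stopped spine}\label{sec:sin}

Let $\pi$ be an offspring law with mean matrix $M$, and let $b$ be a probability vector with $bM\le b$. We construct a marked tree $\hT(\pi,b)$, combining the constructions of~\cite{Al,St19,St}.

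The marked vertex $u_0$ has a type drawn from $b$. Suppose that $u_h$ has type $j$. For each type $i$, word $x$ and position $l$ with $x_l=j$, we make $u_h$ the $l$th child of a new vertex $u_{h+1}$ of type $i$ and word $x$ with probability $b_i\pi_i(x)/b_j$. With the remaining probability $1-(bM)_j/b_j$ the \emph{spine} $u_0,u_1,\ldots$ stops. Finally, $u_0$ and all siblings of spine vertices become the roots of independent $\pi$-Galton--Watson trees.

Let $u$ be a vertex of height $h$ in a pattern $t$. The ratios $b_i/b_j$ telescope, so
\begin{equation}\label{eq:limitlaw}
\P(t\text{ occurs at }u_h,\text{ with }u_0\text{ in the role of }u)=b_{r(t)}\pi(t).
\end{equation}
Accordingly, we write $(\bT_n,v_n)\rightsquigarrow\hT(\pi,b)$ if
\[
N_t(\bT_n)/\#\bT_n\convp b_{r(t)}\pi(t)\qquad\text{for every pattern }t.
\]

If $bM=b$, the spine is infinite, and $\rightsquigarrow$ means that the conditional laws of all finite neighbourhoods of $v_n$ converge in probability. If in addition the attached trees are almost surely finite, then by \eqref{eq:count} and \eqref{eq:limitlaw} it gives quenched convergence in $\fX$. If instead $M$ is a finite matrix with spectral radius less than $1$, then $\hT(\pi,b)$ is finite and
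\begin{equation}\label{eq:finitelimit}
\P\big(\hT(\pi,b)=(t,u)\big)=(b-bM)_{r(t)}\,\pi(t).
\end{equation}

\subsection{Tilting}\label{sec:tilt}

Let $\fG=\{1,\ldots,d\}$ and $\bT=\bT^p(\kappa)$. We do not require $\bT$ to be almost surely finite. We assume:
\begin{itemize}
\item[(A)] Every type appears in some admissible tree with root type $\kappa$. Moreover, some such tree contains two vertices of type $\kappa$, neither of which is an ancestor of the other.
\end{itemize}
This holds for every $\kappa$ if $p$ is irreducible and non-singular and each $\bT^p(i)$ is finite with positive probability. It also holds for many reducible laws.

Fix a matrix $\Gamma\in\Z^{m\times d}$ and put
\[
q(g)=\P(\#\bT<\infty,\ \Gamma k(\bT)=g),\qquad\cS=\{g\in\Z^m\mid q(g)>0\}.
\]
Let $\cK$ be the set of all limits of sequences $g_n/n$ with $g_n\in\cS$. For $\theta\in\R^m$ set
\[
Z_i(\theta)=\sum_{t:\,r(t)=i}p(t)e^{\ip{\theta}{\Gamma k(t)}},\qquad\Theta=\{\theta\mid Z_\kappa(\theta)<\infty\},
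\]
where the sum is over finite trees.

\begin{lemma}\label{le:tilt}
The set $\cK$ is a closed convex cone. If $a\in\ri\cK$, then $\theta\mapsto\ip\theta a$ attains its maximum on $\Theta$, and for all $g_n\in\cS$ with $g_n/n\to a$
\[
\frac1n\log q(g_n)\to-\max_{\theta\in\Theta}\ip\theta a.
\]
\end{lemma}

\begin{proof}
By (A) there is a pattern with root type $\kappa$, weight $\beta>0$ and exactly two open leaves, both of type $\kappa$. Let it have $\ell$ closed vertices, and let $g_*$ be the image of their type counts under $\Gamma$. Grafting two trees onto it gives $q(g+g'+g_*)\ge\beta q(g)q(g')$. Thus $\tilde q(g):=\beta q(g-g_*)\le1$ satisfies
\begin{equation}\label{eq:super}
\tilde q(g+g')\ge\tilde q(g)\tilde q(g'),
\end{equation}
and its support $\cA=\cS+g_*$ is closed under addition.

Let $\cC$ be the convex cone generated by $\cA$. Clearly $\cK\subset\overline{\cC}$. Rounding coefficients shows $\cC\subset\cK$, and $\cK$ is closed by a diagonal argument. Hence $\cK=\overline\cC$ and $\ri\cK=\ri\cC$.

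\emph{Step 1.} We claim that
\begin{equation}\label{eq:Theta}
\theta\in\Theta\quad\Longleftrightarrow\quad\tilde q(g)e^{\ip\theta g}\le1\text{ for all }g\in\cA.
\end{equation}
If $\theta\in\Theta$, then $\tilde q(g)e^{\ip\theta g}$ is bounded on $\cA$. By \eqref{eq:super} so are all its powers, which gives the inequality.

Conversely, assume the inequality. Then the sum of $p(t)e^{\ip\theta{\Gamma k(t)}}$ over the trees with root type $\kappa$ and given type counts is at most $\beta^{-1}e^{-\ip\theta{g_*}}$. Only polynomially many vectors of type counts have a given total, so
\[
G(z)=\sum_{t:\,r(t)=\kappa}p(t)e^{\ip\theta{\Gamma k(t)}}z^{\#t}
\]
is finite for $0<z<1$. Grafting gives $G(z)\ge\beta e^{\ip\theta{g_*}}z^\ell G(z)^2$. Hence $G$ stays bounded as $z\uparrow1$, and $\theta\in\Theta$.

\emph{Step 2.} For $y\in\cC$ let $\varphi(y)$ be the supremum of $\sum_j\alpha_j\log\tilde q(h_j)$ over all finite representations $y=\sum_j\alpha_jh_j$ with $\alpha_j\ge0$ and $h_j\in\cA$. This function is finite, concave and positively homogeneous. It therefore has a supergradient $-\theta$ at $a\in\ri\cC$, see \cite[Thm.~23.4]{Ro}. By homogeneity,
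\[
\varphi(a)=-\ip\theta a\qquad\text{and}\qquad\varphi(y)\le-\ip\theta y\quad\text{for all }y\in\cC.
\]
Since $\log\tilde q\le\varphi$ on $\cA$, \eqref{eq:Theta} gives $\theta\in\Theta$. It also gives $\varphi(a)\le-\ip{\theta'}a$ for every $\theta'\in\Theta$. So $\theta$ is a maximizer. Moreover, $q(g_n)\le Z_\kappa(\theta)e^{-\ip\theta{g_n}}$, which is the required upper bound.

\emph{Step 3.} Let $\Lambda\subset\Z^m$ be the group generated by $\cA$. It is generated by a finite set $H\subset\cA$. As $a\in\ri\cC$, we have $a-\delta\sum_{h\in H}h\in\cC$ for small $\delta>0$. Thus $a$ has a representation in which all elements of $H$ have positive coefficients. Fix $\epsilon>0$. A convex combination of this representation with a nearly optimal one yields
\[
a=\sum_{j=1}^J\alpha_jh_j,\qquad\alpha_j>0,\qquad\sum_{j=1}^J\alpha_j\log\tilde q(h_j)\ge\varphi(a)-\epsilon,
\]
where $h_1,\ldots,h_J\in\cA$ generate $\Lambda$.

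The vector $g_n+g_*-\sum_j\lfloor n\alpha_j\rfloor h_j$ lies in $\Lambda$ and has norm $o(n)$. Expand it in a fixed basis of $\Lambda$ and express that basis in terms of the $h_j$. This shows that $g_n+g_*=\sum_jn_jh_j$ with integers $n_j=n\alpha_j+o(n)$, which are positive for large $n$. By \eqref{eq:super},
\[
\liminf\frac1n\log q(g_n)\ge\sum_j\alpha_j\log\tilde q(h_j)\ge\varphi(a)-\epsilon.\qedhere
\]
\end{proof}

For $\theta\in\Theta$, all $Z_i(\theta)$ are positive and finite by (A). We define the \emph{tilted law} by
\begin{equation}\label{eq:pi}
\pi_i(x)=p_i(x)\,e^{\ip\theta{\Gamma e_i}}\,Z_i(\theta)^{-1}\prod_{l=1}^{|x|}Z_{x_l}(\theta).
\end{equation}
Decomposing trees at the root shows that $\pi_i$ is a probability distribution. It has the same support as $p_i$. For finite trees $t$ we get
\begin{equation}\label{eq:pitree}
\pi(t)=p(t)e^{\ip\theta{\Gamma k(t)}}/Z_{r(t)}(\theta).
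\end{equation}
In particular, all $\pi$-Galton--Watson trees are almost surely finite.

\subsection{The limit theorem}\label{sec:main}

Assume (A), and let
\begin{equation}\label{eq:setting}
g_n\in\cS,\qquad g_n/n\to a\in\ri\cK,\qquad a\ne0.
\end{equation}
Let $\bT_n$ be $\bT$ conditioned on being finite with $\Gamma k(\bT)=g_n$. Let $\pi$ be the law \eqref{eq:pi} for a maximizer $\theta$ from Lemma~\ref{le:tilt}, and let $M=M_\pi$. Put
\[
\psi_i(\lambda)=\log\sum_x\pi_i(x)e^{\ip\lambda{\bar x}},\qquad\cD=\{\lambda\in\R^d\mid\psi_i(\lambda)<\infty\text{ for all }i\}.
\]
We let $\cB$ denote the compact convex set of probability vectors $b$ with
\begin{equation}\label{eq:B}
\Gamma b\in[0,\infty)\,a\qquad\text{and}\qquad\ip\lambda b\le\sum_ib_i\psi_i(\lambda)\quad\text{for all }\lambda\in\cD.
\end{equation}

\begin{theorem}\label{te:main}
Assume \textup{(A)} and \eqref{eq:setting}.
\begin{enumerate}
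\item The set $\cB$ is non-empty, and $bM\le b$ for all $b\in\cB$. For every pattern $t$ and $\epsilon>0$ there is $c>0$ such that, for large $n$, with probability at least $1-e^{-cn}$
\[
\left|\frac{N_t(\bT_n)}{\#\bT_n}-b_{r(t)}(\bT_n)\,\pi(t)\right|\le\epsilon\qquad\text{and}\qquad\dist(b(\bT_n),\cB)<\epsilon.
\]
Hence $(\bT_n,v_n)\rightsquigarrow\hT(\pi,b)$ if and only if $b(\bT_n)\convp b$. If $\Gamma$ is injective, then $\cB$ consists of one point $b$, and this convergence holds.
\item Suppose that $p$ is irreducible. Then $\pi$ does not depend on the choice of $\theta$, and $M$ is finite with spectral radius $\rho\le1$. For each type $\gamma$, a uniform vertex $v_n^\gamma$ of type $\gamma$ satisfies
\[
\fL(f(\bT_n,v_n^\gamma)\mid\bT_n)\convp\fL(\bT^\pi(\gamma)).
\]
If $\rho=1$ and $b$ is the probability vector with $bM=b$, then in $\fX$
\[
\fL((\bT_n,v_n)\mid\bT_n)\convp\fL(\hT(\pi,b)).
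\]
If $\rho<1$, then no subsequence of $(\bT_n,v_n)$ is tight in $\fX$. We have $\rho=1$ whenever $0$ is an interior point of $\cD$, in particular if $p$ has entire generating functions.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:pitree}, $\bT_n$ is also $\bT^\pi(\kappa)$ conditioned on $\Gamma k(\bT^\pi(\kappa))=g_n$. By Lemma~\ref{le:tilt}, this event has probability
\begin{equation}\label{eq:subexp}
q(g_n)e^{\ip\theta{g_n}}/Z_\kappa(\theta)=e^{-o(n)}.
\end{equation}
Since $a\ne0$, it forces the tree to have at least $\delta n$ vertices, for some $\delta>0$. So \eqref{eq:transfer} gives the bound on $N_t$.

Next, consider the compact set $U$ of probability vectors at distance at least $\epsilon$ from $\cB$, with $\dist(\cdot,\emptyset)=\infty$. It is covered by finitely many open sets of the forms
\[
\{b\mid\dist(\Gamma b,[0,\infty)a)>\eta\}\qquad\text{and}\qquad O_{\lambda,\eta}=\Big\{b\Bigm|\sum_ib_i(\lambda_i-\psi_i(\lambda))>\eta\Big\},
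\]
with $\eta>0$ and $\lambda\in\cD$. For large $n$, the vector $b(\bT_n)$ avoids the sets of the first kind, because $\|\Gamma b(\bT_n)-na/\#\bT_n\|\le\|g_n-na\|/(\delta n)\to0$.

For the second kind, consider the offspring law $\pi_i(x)e^{\ip\lambda{\bar x}-\psi_i(\lambda)}$. It gives a finite tree $t$ with root type $\kappa$ the weight
\[
\pi(t)\exp\Big(-\lambda_\kappa+\sum_i(\lambda_i-\psi_i(\lambda))\,\#_it\Big).
\]
These weights sum to at most $1$. Hence the trees with $\#t\ge\delta n$ and $b(t)\in O_{\lambda,\eta}$ have total $\pi$-weight at most $e^{\lambda_\kappa-\eta\delta n}$. Dividing by \eqref{eq:subexp}, we see that $\P(b(\bT_n)\in U)$ is exponentially small. In particular, $\cB\ne\emptyset$.

Let $b\in\cB$. Taking $\lambda=-se_j$ with $s>0$ in \eqref{eq:B} gives $b_j\ge-\sum_ib_i\psi_i(-se_j)/s$. As $s\downarrow0$, the right-hand side increases to $(bM)_j$. Thus $bM\le b$. If $0$ is interior to $\cD$, then $\lambda=se_j$ gives the reverse inequality, so that $bM=b$. If $\Gamma$ is injective, the first condition in \eqref{eq:B} determines $b$. Finally, $b_i(\bT_n)$ is itself the frequency of a pattern, namely of a single open vertex of type $i$. This proves the first part.

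Now let $p$ be irreducible. Then $bM\le b$ forces all $b_i$ to be positive and $M$ to be finite. By compactness, the coordinates of the elements of $\cB$ are bounded away from zero. Hence $N_t(\bT_n)/\#_{r(t)}\bT_n\convp\pi(t)$ for every pattern $t$. This determines $\pi$. As $\bT^\pi(\gamma)$ is almost surely finite, it also gives the convergence of the fringe subtrees.

Let $y$ be a positive right Perron eigenvector of $M$. For $b\in\cB$ we have $\rho\ip by=\ip{bM}y\le\ip by$, with equality if and only if $bM=b$. So $\rho\le1$. If $\rho=1$, then $\cB$ consists of the normalized left Perron eigenvector, and quenched convergence follows from Section~\ref{sec:sin}. If $\rho<1$, then by \eqref{eq:count} and \eqref{eq:limitlaw} the probability that $f^{[1]}(\bT_n,v_n)$ lies in any given finite set is at most $\max_{b\in\cB}\sum_j(bM)_j+o(1)$. This maximum is less than $1$, which rules out tightness. The last claim holds because a tilt of an entire law has $\cD=\R^d$.
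\end{proof}

\begin{remark}
We may draw $v_n$ among the vertices with type in a set $\fG_0$. If $b$ gives positive mass to $\fG_0$, this just conditions the limit on the type of $u_0$ lying in $\fG_0$. For irreducible $p$ the objects $\cK$, $\Theta$ and $\pi$ do not depend on $\kappa$, so the root type may also be random.
\end{remark}

\subsection{Condensation}

We now show that the stopping of the spine corresponds to an ancestor of large degree. As in~\cite{Ja,St19}, a vertex of $\bT_n$ is called \emph{large} if it has more than $K_n$ children, for a slowly growing sequence $K_n$. Let $u_n^*$ be the first vertex on the path from $v_n$ to the root whose parent is large.

Fix $L\ge0$. Let $W_n$ be the sequence of fringe subtrees at $u_n^*$ and at its $L$ nearest siblings on either side, marked at $v_n$. For a word $y=(y_{-L},\ldots,y_L)$, let $\nu_n(y)$ be the number of strings of consecutive children of large vertices that have types $y$, divided by $\#\bT_n$.

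\begin{theorem}\label{te:cond}
Assume \textup{(A)} and \eqref{eq:setting}, and suppose that $M$ is finite with spectral radius less than $1$. There is a sequence $K_n\to\infty$ such that, for every $L$, the forest $W_n$ exists with probability tending to $1$ and
\begin{equation}\label{eq:tv}
\sum_{(F,u)}\Big|\P\big(W_n=(F,u)\mid\bT_n\big)-\nu_n\big(r(t_{-L}),\ldots,r(t_L)\big)\,\pi(F)\Big|\convp0.
\end{equation}
The sum is over all sequences $F=(t_{-L},\ldots,t_L)$ of finite trees and all vertices $u$ of $t_0$. Moreover, for every type $j$,
\begin{equation}\label{eq:nu}
\sum_{y:\,y_0=j}\nu_n(y)=\big(b(\bT_n)-b(\bT_n)M\big)_j+o_p(1).
\end{equation}
\end{theorem}

In particular, if $b(\bT_n)\convp b$, then by \eqref{eq:finitelimit} the conditional law of $(f(\bT_n,u_n^*),v_n)$ converges to that of $\hT(\pi,b)$ in total variation, in probability. Given their types, the nearby siblings of $u_n^*$ carry asymptotically independent $\pi$-Galton--Watson trees.

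\begin{proof}
Apply Theorem~\ref{te:main} to the patterns whose only closed vertex is the root. For fixed $K$, the proportion of vertices that have type $j$ and a parent with at most $K$ children is
\[
\sum_ib_i(\bT_n)\sum_{|x|\le K}\pi_i(x)\bar x_j+o_p(1).
\]
This stays true for $K=K_n\to\infty$ sufficiently slowly, and then the inner sum tends to $M_{ij}$. So the proportion of vertices that have type $j$ and a large parent equals the right-hand side of \eqref{eq:nu}. There are at most $\#\bT_n/K_n$ large vertices. Discarding the first and last $L$ children of each is therefore negligible, and \eqref{eq:nu} follows.

Fix $(F,u)$, with root types $y$. The first vertices of the strings counted by $\nu_n(y)$ form a predictable set. By Lemma~\ref{le:conc} and \eqref{eq:subexp}, the number of these strings that carry the forest $F$ is $(\nu_n(y)\pi(F)+o_p(1))\#\bT_n$. Once $K_n$ exceeds the outdegrees in $t_0$, such strings correspond bijectively to the choices of $v_n$ with $W_n=(F,u)$. Hence each summand in \eqref{eq:tv} is $o_p(1)$.

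We have $\E[\#\bT^\pi(j)]=((\mathrm{Id}-M)^{-1}\mathbf1)_j<\infty$. By \eqref{eq:nu}, the terms $\nu_n(y)\pi(F)$ therefore sum to
\[
\sum_y\nu_n(y)\,\E[\#\bT^\pi(y_0)]=b(\bT_n)(\mathrm{Id}-M)(\mathrm{Id}-M)^{-1}\mathbf1+o_p(1)=1+o_p(1).
\]
They are dominated by $\pi(F)$, which is summable over $(F,u)$. Thus a fixed finite set of pairs $(F,u)$ carries all but an arbitrarily small part of this mass. The conditional probabilities in \eqref{eq:tv} sum to at most $1$, so both remaining claims follow.
\end{proof}

\section{Applications}

\subsection{Irreducible trees conditioned on a linear combination}

\begin{theorem}\label{te:linear}
Let $\fG$ be finite, and let $p$ be irreducible and satisfy \textup{(A)}.
\begin{enumerate}
\item Let $\omega\in\N_0^d\setminus\{0\}$, and condition $\bT$ on being finite with $\ip\omega{k(\bT)}=n$. Then Theorem~\ref{te:main} applies, and so does Theorem~\ref{te:cond} when $\rho<1$. Here $n$ ranges over all $n$ with $q(n)>0$, and $e^\theta$ is the radius of convergence of $\sum_nq(n)z^n$.
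\item Let $p$ be critical, and let $b$ be the probability vector with $bM_p=b$. Let $\Gamma$ be arbitrary with $\Gamma b\ne0$, and let $g_n\in\cS$ be such that $g_n/n$ tends to a positive multiple of $\Gamma b$. Then
\[
\fL((\bT_n,v_n)\mid\bT_n)\convp\fL(\hT(p,b)).
\]
In particular, this holds for every conditioning from the first part.
\end{enumerate}
\end{theorem}

The limit in the second part is the one found in \cite[Thm.~6]{St} under finite exponential moments.

\begin{proof}
In the first part $\cK=[0,\infty)$ and $a=1$, so \eqref{eq:setting} is automatic.

For the second part, let $\theta\in\Theta$ and $\lambda_i=\log Z_i(\theta)$. By Jensen's inequality,
\[
\lambda_i=\ip\theta{\Gamma e_i}+\log\sum_xp_i(x)e^{\ip\lambda{\bar x}}\ge\ip\theta{\Gamma e_i}+(M_p\lambda)_i.
\]
Multiplying by $b_i>0$ and summing gives $\ip\theta{\Gamma b}\le0$. In case of equality, $\ip\lambda{\bar x}$ is constant on the support of each $p_i$. Then the law \eqref{eq:pi} equals $p$, and by \eqref{eq:pitree} the function $\ip\theta\cdot$ is constant on $\cS$ and so vanishes on $\cK$.

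By \eqref{eq:Theta}, every $\theta$ with $\ip\theta\cdot\le0$ on $\cK$ belongs to $\Theta$. It therefore satisfies $\ip\theta{\Gamma b}\le0$, with equality only if it vanishes on $\cK$. This says that $\Gamma b\in\ri\cK$. Finally, $\theta=0$ is a maximizer and gives $\pi=p$. Now apply Theorem~\ref{te:main}.
\end{proof}

When $\rho<1$, the dependence on $b(\bT_n)$ in Theorems~\ref{te:main} and~\ref{te:cond} cannot be removed. In the examples we let $m_1=4$ and $m_{l+1}=2^{m_l}$, and write $j^m$ for the word consisting of $m$ letters $j$.

\begin{example}\label{ex:osc}
Let the types $1$ and $2$ have the same offspring distribution. It assigns probability $1/4$ to $(1,2)$, probability $m_l^{-2}$ to $1^{m_l}$ for odd $l$ and to $2^{m_l}$ for even $l$, and the rest to the empty word. Let $\mu_j$ be the mean number of children of type $j$, so that $\mu:=\mu_1+\mu_2<1$. We condition on $\#\bT=n$.

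Given that the root has $m_l$ children, Markov's inequality gives $\#\bT\le Cm_l$ with probability at least $1/2$. So there is $n_l\in(m_l,Cm_l]$ with $\P(\#\bT=n_l)\ge cn_l^{-3}$. The words of $\bT$ in depth-first order are an initial segment of an i.i.d.\ sequence. Consider the first $n_l$ terms of this sequence. As $m_{l-1}\le\log_2n_l$, Hoeffding's inequality shows that those of length at most $m_{l-1}$ contain $(\mu_j+o(1))n_l$ letters $j$, except with probability $O(e^{-\sqrt{n_l}})$. All other non-root vertices of $\bT_{n_l}$ have a parent with $m_l$ children.

Hence $b(\bT_{n_l})\convp(\mu_1,\mu_2)+(1-\mu)e_j$, with $j=1$ along odd $l$ and $j=2$ along even $l$. Not even the type of $v_n$ converges in distribution.
\end{example}

\subsection{Trees conditioned on all type counts}

Let $\fG=\{1,\ldots,d\}$ and $\Gamma=\mathrm{Id}$. Thus $\bT_n$ is $\bT^p(\kappa)$ conditioned on having type counts $g_n\in\cS$. We assume that $g_n/n$ tends to a probability vector $a$.

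\begin{theorem}\label{te:typed}
We have $(\bT_n,v_n)\rightsquigarrow\hT(\pi,a)$ in each of the following cases.
\begin{enumerate}
\item Assumption \textup{(A)} holds and $a\in\ri\cK$. Here $\pi_i(x)$ is proportional to $p_i(x)e^{\ip\lambda{\bar x}}$, where $\lambda$ is any minimizer of
\begin{equation}\label{eq:dual}
\lambda\mapsto\sum_ia_i\log\sum_xp_i(x)e^{\ip\lambda{\bar x}}-\ip\lambda a.
\end{equation}
\item Each $p_i$ has finite support, and $p$ and $a$ are otherwise arbitrary. Here $\pi$ minimizes $\sum_ia_i\sum_x\pi_i(x)\log(\pi_i(x)/p_i(x))$ subject to $aM_\pi=a$. This determines $\pi_i$ whenever $a_i>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
In the first case, Theorem~\ref{te:main} gives convergence with $\cB=\{a\}$. All $a_i$ are positive, since $a\in\ri\cK$ and every type appears in an admissible tree. By \eqref{eq:pi}, $\pi$ has the stated form for $\lambda=(\log Z_i(\theta))_i$. The second condition in \eqref{eq:B} says precisely that this $\lambda$ minimizes \eqref{eq:dual}. If $\lambda'$ is another minimizer, then equality in H\"older's inequality shows that $\ip{\lambda-\lambda'}{\bar x}$ is constant on the support of each $p_i$. So $\lambda'$ yields the same law.

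For the second case we use entropy estimates, in the spirit of~\cite{DMS}. Let $\Sigma$ be the finite set of pairs $(i,x)$ with $p_i(x)>0$. For $\nu\in[0,\infty)^\Sigma$ put $\nu_i=\sum_x\nu_{i,x}$ and
\[
\Phi\nu=\Big((\nu_i)_i,\ \sum_{i,x}\nu_{i,x}\bar x\Big),\qquad I(\nu)=\sum_{i,x}\nu_{i,x}\log\frac{\nu_{i,x}}{\nu_ip_i(x)}.
\]
The function $I$ is continuous and positively homogeneous, and $\Phi$ extends to a linear map on $\R^\Sigma$. The \emph{profile} $Q\in\N_0^\Sigma$ of an admissible tree counts its vertices by type and word. If the root type is $\kappa$ and the type counts are $k$, then $\Phi Q=(k,k-e_\kappa)$.

We use the following consequence of Good's inversion formula and the matrix-tree theorem, see~\cite{Go,CL}. If $Q\in\N_0^\Sigma$ satisfies $\Phi Q=(k,k-e_\kappa)$, then the number of trees with root type $\kappa$ and profile $Q$ is
\[
\Delta(Q)\prod_{i:\,k_i>0}\frac{(k_i-1)!}{\prod_xQ_{i,x}!}.
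\]
Here $\Delta(Q)$ counts the spanning trees directed away from $\kappa$ in the multigraph on $\{i\mid k_i>0\}$ that has $\sum_xQ_{i,x}\bar x_j$ arcs from $i$ to $j$. For $k=g_n$ and $\Delta(Q)\ge1$, Stirling's formula gives
\begin{equation}\label{eq:profile}
\P(\bT\text{ has profile }Q)=\exp(-I(Q)+O(\log n)),
\end{equation}
with an error term that does not depend on the probabilities $p_i(x)$.

The polytope $\cP=\{\nu\ge0\mid\Phi\nu=(a,a)\}$ contains all limit points of the rescaled profiles $Q/n$. The function $I$ is strictly convex on $\cP$, so it has a unique minimizer $\nu^*$ there. Set $\pi_i(x)=\nu^*_{i,x}/a_i$ if $a_i>0$, and $\pi_i=p_i$ otherwise. This is the law in the statement. We claim that
\begin{equation}\label{eq:lower}
\liminf\frac1n\log q(g_n)\ge-I(\nu^*).
\end{equation}

Choose for each $n$ the profile $Q^n$ of an admissible tree with root type $\kappa$ and type counts $g_n$. Passing to subsequences, we may assume that $Q^n/n\to\nu\in\cP$. Fix $0<\epsilon<1$. The vector $(1-\epsilon)(\nu^*-\nu)$ lies in the rational subspace $\ker\Phi$. We may approximate it arbitrarily well by a rational $\tau\in\ker\Phi$ with the same zero coordinates and the same signs. For a close approximation, $\nu+\tau$ is positive on the support of $\nu$, and $\tau\ge0$ off that support.

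Let $D\ge1$ be an integer with $D\tau\in\Z^\Sigma$, and put $\tilde Q^n=Q^n+D\lfloor n/D\rfloor\tau$. For large $n$ this vector is non-negative, its support contains that of $Q^n$, and $\Phi\tilde Q^n=\Phi Q^n$. Hence $\Delta(\tilde Q^n)\ge1$, and \eqref{eq:profile} gives $q(g_n)\ge\exp(-nI(\nu+\tau)+o(n))$. Since $\nu+\tau$ can be made arbitrarily close to $\nu^*$, this proves \eqref{eq:lower}.

There are only polynomially many profiles. So \eqref{eq:profile}, \eqref{eq:lower} and the uniqueness of $\nu^*$ imply that the profile $Q$ of $\bT_n$ satisfies $Q/n\convp\nu^*$. Given $Q$, the tree $\bT_n$ is uniform among the trees with root type $\kappa$ and this profile. It is therefore a Galton--Watson tree with law $\pi^Q_i(x)=Q_{i,x}/Q_i$, conditioned on having profile $Q$. (Absent types are irrelevant.) By \eqref{eq:profile} for $\pi^Q$, this event has probability at least $n^{-C}$. Hence \eqref{eq:transfer} yields
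\[
N_t(\bT_n)/\#\bT_n=a_{r(t)}\pi^Q(t)+o_p(1).
\]
Finally, $\pi_i^Q\convp\pi_i$ whenever $a_i>0$. As $aM_\pi=a$, such a type has only children of types $j$ with $a_j>0$ under $\pi$. Going through the closed vertices of $t$ in depth-first order, up to the first vanishing factor if there is one, we obtain $a_{r(t)}\pi^Q(t)\convp a_{r(t)}\pi(t)$.
\end{proof}

\begin{remark}\label{re:correct}
As stated in its arXiv version, \cite[Thm.~7]{St} asserts that for irreducible critical $p$ the limit is built from $p$ itself, whatever the direction $a$. This would give $N_t(\bT_n)/\#\bT_n\convp a_{r(t)}p(t)$ for all finite trees $t$. Counting vertices according to their parents then yields $aM_p\le a$, so $a$ must be the Perron eigenvector. Thus the assertion holds in that direction only, where it is covered by Theorem~\ref{te:linear}. The argument given there infers a lower bound on the probability of the conditioning event from one for a larger event.
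\end{remark}

Condensation may occur even for critical laws with finite exponential moments.

\begin{example}
Let both types $1,2$ have the offspring distribution proportional to the following weights: $1$ for the empty word, $m^{-3}e^{-m}$ for $1^m$ with $m\ge1$, and a weight for $(2,2)$ that makes the mean length equal to $1$. Then $\cK=[0,\infty)^2$. Every tilt has $\lambda_1\le1$, so its mean number of children of type $1$ is at most $\sum_mm^{-2}/(1+\sum_mm^{-3})<3/4$. For $3/4\le a_1<1$ we thus have $aM_\pi\ne a$. Hence $\rho<1$, and Theorem~\ref{te:cond} applies.
\end{example}

The two cases of Theorem~\ref{te:typed} cannot be merged, so the relative interior is needed in Theorem~\ref{te:main}.

\begin{example}\label{ex:boundary}
Let $\kappa=1$. Let $p_1$ give probability $1/2$ to the empty word and $1/4$ to each of $(1,1)$ and $(2)$. Let $p_2(1^{m_l})$ be proportional to $m_l^{-2}$. This law is irreducible and satisfies (A). We take $g_n=(n+1,1)$ for even $n$, so that $a=(1,0)$.

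Suppose that the vertex of type $2$ has $m$ children and that there are $j$ vertices with word $(1,1)$. Then $n=2j+m$ and there are $n-j$ leaves. By the cycle lemma there are $\binom nj$ such trees, so their total probability is proportional to $m^{-2}\binom nj2^{-j}$.

For $n=m_l/2$ we must have $m\le m_{l-1}=o(n)$, and the proportion of leaves tends to $1/2$. For $n=3m_l$, the choice $m=m_l$ has weight $(3/2)^{n+o(n)}$, whereas all others together have weight $(\sqrt2)^{n+o(n)}$. Here the proportion of leaves tends to $2/3$ in probability.
\end{example}

\subsection{Critical reducible trees}

Now let $\fG$ be any countable set, and let $\bT=\bT^p(\kappa)$ be almost surely finite. Let $\bT^\kappa$ arise from $\bT$ by deleting the descendants of all non-root vertices of type $\kappa$. Let $\xi$ be the number of non-root vertices of type $\kappa$ in $\bT^\kappa$, and $\zeta$ the number of its vertices of other types. If $\E[\zeta]<\infty$, we put
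\[
\mu=1+\E[\zeta],\qquad b_\kappa=1/\mu,\qquad b_\gamma=\E[\#_\gamma\bT^\kappa]/\mu\quad(\gamma\ne\kappa).
\]
This is a probability vector. If $\E[\xi]=1$, then counting the non-root vertices of $\bT^\kappa$ according to their parents shows that $bM_p=b$.

The next result contains \cite[Thms.~4 and~5]{St}. There $\fG$ is finite, $\E[\zeta^2]<\infty$, and the support of $(\xi,\zeta)$ is not contained in a line.

\begin{theorem}\label{te:red}
Let $\bT_n$ be $\bT$ conditioned on having $n$ vertices. Suppose that $\xi$ has mean $1$ and variance $\sigma^2\in(0,\infty)$, and that
\begin{equation}\label{eq:tail}
\P(\zeta>n)=o(n^{-3/2}).
\end{equation}
Then $\fL((\bT_n,v_n)\mid\bT_n)\convp\fL(\hT(p,b))$. The conclusion may fail if $o$ is replaced by $O$ in \eqref{eq:tail}, even when there are two types, one of them infertile, and $\xi$ is bounded.
\end{theorem}

\begin{proof}
Put $Y=1+\zeta$. The tree $\bT$ is assembled in depth-first order from the first $\#_\kappa\bT$ terms of a sequence $B_1,B_2,\ldots$ of independent copies of $\bT^\kappa$. Let $(\xi_j,Y_j)$ correspond to $B_j$, and let $X_\ell=\sum_{j\le\ell}(\xi_j-1)$ and $S_\ell=\sum_{j\le\ell}Y_j$. Then $\#_\kappa\bT$ is the first $\ell$ with $X_\ell=-1$, and $\#\bT=S_\ell$ for this $\ell$.

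\emph{Step 1.} We show that, for all large $n$ with $\P(\#\bT=n)>0$,
\begin{equation}\label{eq:polylower}
\P(\#\bT=n)\ge cn^{-3/2}.
\end{equation}
The argument resembles the lower bound for renewal sequences in~\cite{GL}. The series $Z=Z(z)=\E[z^{\#\bT}]$ satisfies $Z=\E[z^YZ^\xi]$, that is,
\[
\E[Z^\xi]-Z=\E[(1-z^Y)Z^\xi].
\]
As $z\uparrow1$, the left-hand side is asymptotic to $\sigma^2(1-Z)^2/2$, and the right-hand side to $\mu(1-z)$. Hence $1-Z\sim\sqrt{2\mu(1-z)}/\sigma$.

Let $V$ have the probability generating function $H(z)=\E[\xi z^YZ^{\xi-1}]$. Then
\[
1-H(z)=\E[\xi(1-Z^{\xi-1})]+\E[\xi Z^{\xi-1}(1-z^Y)].
\]
The first term is asymptotic to $\sigma^2(1-Z)$. By the Cauchy--Schwarz inequality, the square of the second is at most $\E[\xi^2](1-z)\E[Y(1-z^Y)]=o(1-z)$. Thus $1-H(z)\sim\sigma\sqrt{2\mu(1-z)}$. For independent copies $V_j$ of $V$, it follows that $(V_1+\cdots+V_h)/h^2$ converges in distribution to a positive $1/2$-stable law. Its density $\chi$ is continuous and positive on $(0,\infty)$.

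Trees with a marked vertex of type $\kappa$ that has $h$ strict ancestors of type $\kappa$ have generating function $H^hZ$. Fix a possible size $n_0$ of $\bT$. Since $\#_\kappa\bT\le\#\bT$, we obtain
\begin{equation}\label{eq:spine}
n\,\P(\#\bT=n)\ge\P(\#\bT=n_0)\sum_{h\ge0}\P(V_1+\cdots+V_h=n-n_0).
\end{equation}
Let $D$ be the greatest common divisor of the differences of possible sizes. By \eqref{eq:spine}, $V$ takes values in $D\Z$. Since $\P(\xi\ge2)>0$, every difference of possible sizes is also a difference of possible values of $V$. So $V$ has maximal span $D$, and Gnedenko's local limit theorem \cite[\S50]{GK} gives
\[
\sup_{j\in D\Z}\big|h^2\P(V_1+\cdots+V_h=j)-D\chi(j/h^2)\big|\to0\qquad\text{as }h\to\infty.
\]
Each summand in \eqref{eq:spine} with $\sqrt n\le h\le2\sqrt n$ is therefore at least $c/n$. This proves \eqref{eq:polylower}.

\emph{Step 2.} Fix $0<\epsilon<1$, and set $\ell_0=\lfloor(1-\epsilon)n/\mu\rfloor$ and $\delta=\epsilon/8$. We claim that
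\begin{equation}\label{eq:few}
\P(\#\bT=n,\ \#_\kappa\bT\le\ell_0)\le\P(Y>\delta n)+O(n^{-2}).
\end{equation}
By the cycle lemma and exchangeability, the probability that $\#\bT=n$, $\#_\kappa\bT=\ell$ and $\max_{j\le\ell}Y_j>\delta n$ equals
\[
\frac1\ell\,\P\Big(X_\ell=-1,\ S_\ell=n,\ \max_{j\le\ell}Y_j>\delta n\Big)\le\P(Y_1>\delta n,\ S_\ell=n).
\]
The events $\{S_\ell=n\}$ are disjoint, so these terms sum to at most $\P(Y>\delta n)$.

In the remaining case, the variables $Y_j'=Y_j\mathbf1\{Y_j\le\delta n\}$ satisfy $\sum_{j\le\ell_0}Y_j'\ge n$. Let $s=\log n/(4\delta n)$. Then $e^{sY'_1}\le n^{1/4}$, and the tail bound gives $\E[(Y_1')^2]=O(n^{1/2})$. Using $e^y\le1+y+y^2e^y$ for $y\ge0$, we get $\E[e^{sY_1'}]\le1+s\mu+o(1/n)$. By Markov's inequality, the remaining case has probability at most
\[
\exp(-sn+s\mu\ell_0+o(1))=O(n^{-\epsilon/(4\delta)})=O(n^{-2}).
\]

\emph{Step 3.} By \eqref{eq:tail}, \eqref{eq:polylower} and \eqref{eq:few}, we have $\#_\kappa\bT_n>\ell_0$ with probability tending to $1$. If $\#_\kappa\bT>\ell_0$, then $\#_\gamma\bT\ge\sum_{j\le\ell_0}\#_\gamma B_j$ for $\gamma\ne\kappa$. The summands are non-negative and i.i.d.\ with mean $\mu b_\gamma$. So the sum falls below $(1-2\epsilon)b_\gamma n$ only with exponentially small probability, which is negligible compared with \eqref{eq:polylower}.

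As $\epsilon$ was arbitrary, $b_\gamma(\bT_n)\ge b_\gamma-o_p(1)$ for every type $\gamma$. Both vectors have total mass $1$, so $b_\gamma(\bT_n)\convp b_\gamma$. Now \eqref{eq:transfer} gives $(\bT_n,v_n)\rightsquigarrow\hT(p,b)$. Since $bM_p=b$ and $\bT$ is almost surely finite, quenched convergence follows.

\emph{Optimality.} Let a vertex of type $\kappa$ have $\xi$ children of type $\kappa$, followed by $\zeta$ infertile children. Take $\xi$ uniform on $\{0,2\}$, and take $\zeta$ independent of $\xi$ with $\P(\zeta=2^l)$ proportional to $2^{-3l/2}$ for $l\ge0$. Then $\P(\zeta>n)=O(n^{-3/2})$, which is all that Step~2 used. For $\ell>\ell_0$, the cycle lemma and independence give
\[
\P(\#\bT=n,\ \#_\kappa\bT=\ell)=\frac1\ell\,\P(X_\ell=-1)\,\P(S_\ell=n)\le Cn^{-3/2}\,\P(S_\ell=n).
\]
Summing over $\ell$ and using \eqref{eq:few}, we obtain $\P(\#\bT=n)=O(n^{-3/2})$. For $n=2^l+1$, the star whose root has $2^l$ infertile children has probability at least $cn^{-3/2}$. Along this subsequence, $\bT_n$ is thus a star with probability bounded away from zero, and $(\bT_n,v_n)$ is not tight in $\fX$.
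\end{proof}

The last example satisfies (A), and its tilted law is the critical law $p$ itself. So irreducibility cannot be dropped from the second part of Theorem~\ref{te:main}.

\end{document}
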